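\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pr}[1]{{\bf P}^{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newcommand{\prf}{\noindent{\em Proof}. }
\newcommand{\prfend}{\hfill\rule{6pt}{6pt}\par\medskip}

\begin{document}
\title{Resolutions of ideals of double points\\ on plane curves of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give closed formulas for the Hilbert function and the graded Betti numbers of the double point scheme $2Z\subset\pr2$, where $Z$ consists of any number of general points on a general curve of any degree. We also determine the extremal Hilbert function of Geramita, Migliore and Sabourin for every support Hilbert function whose first difference never drops in three consecutive degrees. The ground field $k$ is algebraically closed of characteristic 0.
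\end{abstract}

\section{Introduction}\label{intro}

This paper concerns double points in special position in the plane. We first explain the problem informally; notation is fixed in section \ref{bkgd}.

The Hilbert functions $H$ of finite sets $Z\subset\pr2$ are classified, but $H$ does not determine the Hilbert function of $2Z$. Geramita, Migliore and Sabourin \cite{GMS} ask what can be said about the Hilbert function and resolution of $2Z$ when $H$ is given. They observe that some $Z$ with Hilbert function $H$ minimizes $\dim I(2Z)_t$ in all degrees at once, and they ask for these minimal values (their $\underline h^{\max}$, since they work with $R/I(2Z)$). Guardo and Harbourne \cite{GH} answered both questions for six points.

Here we treat any number of points. Let $Z$ consist of $n\ge{e+1\choose2}$ general points on a general curve $C$ of degree $e$. The inequality costs nothing: it says only that $e$ is the least degree of a curve through $Z$. These are the general sets whose Hilbert function has first difference $(1,2,\ldots,e,\ldots,e,r)$ with $0\le r<e$. Writing $N(t)$ for the dimension of the space of forms of degree $t$, we prove that, with no exceptions,
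$$\dim I(2Z)_t=\max\{N(t)-3n,\ N(t-e)-n,\ N(t-2e)\}.$$
A formula of the same shape holds for the linear syzygies and gives the graded Betti numbers (Theorem \ref{main}). We then find the minimal values asked for in \cite{GMS} whenever the first difference of $H$ has no three consecutive drops (Theorem \ref{runs}).

The two ends of our range were known. For general points of the plane, that is, for $n<N(e)$, the Hilbert function of $2Z$ is given in \cite{Hi} and the resolution is due to Id\`a \cite{Id}; see \cite{GI} and \cite{BI} for triple points. At the other end, Catalisano \cite{Ca} resolved fat points on a conic, and Harbourne \cite{Ha} resolved uniform fat points general on a smooth cubic. Hilbert functions for at most eight points are classified in \cite{GHM}, and \cite{GMS} treats linear configurations.

When $n\ge e^2$ it is enough to filter by the order of vanishing along $C$, and this works for every multiplicity. This use of a curve through the points goes back to Nagata; see also \cite{HHF} and \cite{HR}. The main new case is $N(e)\le n<e^2$. There a section on $C$ need not lift to a form singular along $Z$, and we must show that as few sections lift as possible.

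For the Hilbert function we split lines off $C$, using the differential Horace method of \cite{AH}. For the resolution we restrict the cotangent bundle to conics, as in \cite{Id}, but we also degenerate the plane to the cone $\pr{}(1,1,4)$, in the spirit of \cite{CM}. Away from the vertex the cotangent bundle becomes a sum of two equal line bundles, which is the simplest case of Hacking's construction \cite{Hk}. This reduces the syzygy problem to one about a line bundle. An error of one dimension remains at the vertex, and for $e$ odd we remove it by sending six of the double points there.

We do not solve the problem of \cite{GMS} for every $H$, and Theorem \ref{runs} does not give Betti numbers. We also leave open higher multiplicities with $n<e^2$, a case which includes the uniform Hilbert function and resolution conjectures for general points.

\section{Background}\label{bkgd}

Let $R=k[x_0,x_1,x_2]$, $N(t)=\dim R_t$ and $a_+=\max(a,0)$. For a finite subscheme $Y\subset\pr2$, put $h_Y(t)=\dim I(Y)_t$ and $H_Y=N-h_Y$. Let $\Omega$ be the cotangent bundle of $\pr2$, and put
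$$K_s(Y)=\ker\big(I(Y)_{s-1}\otimes R_1\to I(Y)_s\big)=H^0(\Omega(s)\otimes{\cal I}_Y),\qquad \kappa_Y(s)=\dim K_s(Y).$$
For $Y$ empty this dimension is $B(s)$, where $B(s)=s^2-1$ for $s\ge1$ and $B(s)=0$ otherwise. Write the minimal free resolution of $I(Y)$ as $0\to F_1\to F_0\to I(Y)\to0$, with $F_0=\oplus R[-s]^{g_s}$ and $F_1=\oplus R[-s]^{r_s}$. Then, with $\Delta$ the difference operator,
\begin{equation}\label{betti}
g_s=h_Y(s)-3h_Y(s-1)+\kappa_Y(s),\qquad r_s=g_s-\Delta^3h_Y(s).
\end{equation}
So it suffices to find $h_Y$ and $\kappa_Y$.

The tuples $(C,p_1,\ldots,p_n)$, with $C$ a curve of degree $e$ and $p_i\in C$, form a flat family over the space of curves, with irreducible generic fiber. They therefore form an irreducible variety. We say that $Z=p_1+\cdots+p_n$ is {\it general of type\/} $(e,n)$ if it comes from a general tuple. By semicontinuity, any $n$ distinct points on any curve of degree $e$ give upper bounds for $h_{mZ}$ and $\kappa_{mZ}$.

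We use the following published results.

\begin{thm}\label{known}\
\begin{description}
\item[(a)] {\rm\cite{Hi}} If $Z$ consists of $n$ general points of $\pr2$, then $h_{2Z}(t)=(N(t)-3n)_+$, except that $h_{2Z}(t)=1$ for $(n,t)=(2,2),(5,4)$.
\item[(b)] {\rm\cite{Id}} If moreover $n\ge6$, the maps $I(2Z)_{s-1}\otimes R_1\to I(2Z)_s$ have maximal rank. Thus $\kappa_{2Z}(s)=(B(s)-6n)_+$.
\item[(c)] {\rm\cite{Ra}} If $E$ is a semistable bundle of rank 2 on a smooth projective curve and $L$ is a general line bundle of any given degree, then $h^0(E\otimes L)=\chi(E\otimes L)_+$.
\item[(d)] {\rm\cite{Da}} Let $Z$ be a finite set with $\Delta H_Z(i)=\Delta H_Z(i+1)=e>0$ for some $i$. Then there is a curve of degree $e$ such that the set $Z'$ of points of $Z$ off this curve satisfies $\Delta H_{Z'}(t)=(\Delta H_Z(t+e)-e)_+$ for all $t$.
\end{description}
\end{thm}

Our first two lemmas record what the filtration along a curve gives.

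\begin{lem}\label{layers}
Let $V$ be a finite dimensional space of sections of a line bundle on a smooth surface, let $C$ be an integral curve on the surface, and let $Z$ consist of $n$ general points of $C$. Let $V_j\subset V$ be the subspace vanishing to order at least $j$ along $C$, and put $\chi_j=\dim V_j-n{m-j+1\choose2}$ for $0\le j\le m$. Then the subspace $V(-mZ)$ vanishing on $mZ$ satisfies
\begin{equation}\label{bounds}
\max_j\chi_j\ \le\ \dim V(-mZ)\ \le\ \chi_m+\sum_{j<m}(\chi_j-\chi_{j+1})_+ .
\end{equation}
\end{lem}

\prf The scheme $mZ$ imposes at most $n{m-j+1\choose2}$ conditions on $V_j$, which gives the lower bound. The quotient $V_j/V_{j+1}$ is a linear series on $C$, and the image of $V_j(-mZ)$ in it vanishes to order $m-j$ at each point of $Z$. In characteristic 0 the vanishing orders of a linear series at a general point are $0,1,2,\ldots$. Imposing the points one at a time, we see that the image has dimension at most $(\dim V_j/V_{j+1}-(m-j)n)_+=(\chi_j-\chi_{j+1})_+$. \prfend

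The two bounds agree if no positive difference $\chi_j-\chi_{j+1}$ precedes a negative one. In particular they agree for $m=1$. For $m=2$ they agree unless $\chi_1<\min(\chi_0,\chi_2)$, which we call the {\it critical case}.

\begin{lem}\label{omegalayers}
Let $Z$ be general of type $(e,n)$ with $n\ge N(e-1)$. Then $\kappa_{mZ}(s)$ satisfies the bounds {\rm(\ref{bounds})} with $\chi_j$ replaced by $\psi_j=B(s-je)-2n{m-j+1\choose2}$.
\end{lem}

\prf The lower bound is obtained as before. For the upper bound, let $j<m$ and $s'=s-je$. The $j$th graded piece of $K_s(mZ)$ embeds in $H^0(C,E)$, where $E=\Omega(s')|_C(-(m-j)Z)$. Since $n$ is at least the genus of $C$, the line bundle ${\cal O}_C((m-j)Z)$ is general.

For $e\ge2$ the bundle $\Omega|_C$ is semistable. Indeed, a quotient line bundle of $\Omega^*(-1)|_C$ is globally generated, and it is nontrivial because $H^0(\Omega(1)|_C)=0$. Its degree is thus at least the gonality $e-1$ of $C$, and $e-1\ge e/2$. Theorem \ref{known}(c) now gives
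$$h^0(E)=(2es'-e^2-2(m-j)n)_+.$$
This also holds for $e=1$, where $\Omega|_C={\cal O}(-1)\oplus{\cal O}(-2)$. If $s'>e$, the right side is $(\psi_j-\psi_{j+1})_+$. If $s'\le e$ it is 0, since $2n>e^2$. \prfend

The next lemma handles the critical case for Hilbert functions. Fix a finite scheme $Y$, possibly empty. For $Z$ general of type $(e,n)$ put
$$\chi_0=h_Y(t)-3n,\qquad\chi_1=h_Y(t-e)-n,\qquad\chi_2=h_Y(t-2e),$$
and let $P_Y(e,n,t)$ be the assertion that $h_{Y\cup2Z}(t)=\max_j\chi_j$. By Lemma \ref{layers} it holds outside the critical case.

\begin{lem}\label{line}
Assume that $(e,n,t)$ is critical, that $e\ge2$ and $t\ge4$, and that $Y$ imposes independent conditions in degree $t-e-1$. Assume also that $n'=n-\lceil(t+1)/2\rceil\ge N(e-2)$. Then $P_Y(e-1,n',t-1)$ and $P_Y(e-1,n',t-2)$ together imply $P_Y(e,n,t)$.
\end{lem}

\prf Write $t+1=2b+\delta$ with $\delta\in\{0,1\}$, so that $n'=n-b-\delta$. Let $Z'\subset C'$ be general of type $(e-1,n')$. Choose a general point $o\in C'$, a general line $\ell$ through $o$, and a set $W$ of $b$ general points of $\ell$. Specialize $C$ to $C'\cup\ell$ and $Z$ to $Z'\cup W$, together with one more general point $p\in C'$ if $\delta=1$.

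Let $V=I(Y\cup2Z')_{t-1}$, and let $V^*\subset V$ consist of the forms whose restriction to $\ell$ vanishes to order $2\delta$ at $o$. We claim that
\begin{equation}\label{horace}
h_{Y\cup2Z}(t)\le\dim V^*(-W).
\end{equation}
If $\delta=0$ this is clear, since a form of degree $t$ singular along $W$ contains $\ell$.

If $\delta=1$, take affine coordinates with $o=(0,0)$ and $\ell=\{y=0\}$, and let $p=(x(\epsilon),\epsilon)$ tend to $o$ along $C'$. A form over $k[[\epsilon]]$ satisfying our conditions can be written as $F=c(\epsilon)A(x)+yG$, where $A$ is the square of the equation of $W$ in $\ell$. At $p$ we have
$$cA+\epsilon G=0,\qquad G+\epsilon G_y=0,\qquad cA'+\epsilon G_x=0.$$
Since $A(0)\ne0$, we get in turn $G(p)=O(\epsilon)$, $c=O(\epsilon^2)$ and $G_x(p)=O(\epsilon)$. So the limit of $F$ lies in $yV^*(-W)$, which proves (\ref{horace}).

Let $\chi'_j$ be the numbers attached to $(e-1,n',t-1)$. We next show that
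\begin{equation}\label{vstar}
\dim V^*\le\max(\chi'_0-2\delta,\ \chi'_1-\delta,\ \chi'_2).
\end{equation}
This follows from the hypothesis if $V^*$ has codimension $2\delta$ in $V$. Otherwise $\delta=1$ and there are two cases.

If $C'$ is a fixed component of $V$, then $V^*$ is cut out by $Y$ and $n'+1$ general points of $C'$ in degree $t-e$. Lemma \ref{layers} with $m=1$ gives $\dim V^*=\max(\chi'_1-1,\chi'_2)$.

If $C'$ is not fixed, then, since $\ell$ is general, every member of $V$ through $o$ is singular at $o$. As $o$ is general, $V|_{C'}$ has dimension 1, and the members of $V$ containing $C'$ contain it doubly. Hence $\dim V^*=\chi'_2$. This proves (\ref{vstar}).

By Lemma \ref{layers} with $m=1$, applied to $\ell$,
$$\dim V^*(-W)=\max(\dim V^*-b,\ h_{Y\cup2Z'}(t-2)).$$
So $h_{Y\cup2Z}(t)$ is at most the largest of six numbers. Three of them are $\chi_0$, $\chi_1$ and $\chi_2$. The others are
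$$T_1=h_Y(t-2e+1)-b,\qquad T_2=h_Y(t-2)-3n',\qquad T_3=h_Y(t-e-1)-n'.$$

Suppose that $T_1>\chi_2$, so that $\Delta h_Y(t-2e+1)\ge b+1$. The function $\Delta h_Y$ is nondecreasing, since it is the Hilbert function of an ideal in two variables. Criticality then gives
$$e(b+1)\le h_Y(t-e)-h_Y(t-2e)<n<\big(h_Y(t)-h_Y(t-e)\big)/2\le e(t+1)/2,$$
a contradiction. Thus $T_1\le\chi_2$.

Next, $T_2=\chi_0-t+b+2\delta\le\chi_0$, because $t\ge4$. Finally, if $t\ge2e$ then $T_3=\chi_1-(t-e+1)+b+\delta\le\chi_1$, while if $t<2e$ then $T_3\le N(e-2)-n'\le0\le\chi_2$. \prfend

For syzygies we need a similar statement on the cone. Grade $k[u,v,z]$ by $\deg u=\deg v=1$ and $\deg z=4$, and let $S$ be $\pr{}(1,1,4)$ with its vertex removed. The forms of degree $2s-3$ make up a space of dimension $a(s)$, where $a(s)=\lfloor s^2/2\rfloor$ for $s\ge0$ and $a(s)=0$ for $s<0$. Note that $a(s)-a(s-2)=2s-2$ for $s\ge1$.

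We consider two settings, indexed by $\theta$. In each we specify a space $U_s$ of forms of degree $2s-3$ and a curve $\Gamma\subset S$ defined by a form of degree $2e$.
\begin{description}
\item[$\theta=0$:] Here $e\ge2$ and $s\ge\max(4,2e-1)$. The space $U_s$ consists of all forms, and $\Gamma$ is general.
\item[$\theta=1$:] Here $e\ge5$ is odd and $s\ge2e+2$ is even. The space $U_s$ consists of the forms of degree at most $(s-8)/2$ in $z$, and $\Gamma$ is general of degree $(e-3)/2$ in $z$.
\end{description}
In both settings $\Gamma$ is irreducible, by Eisenstein's criterion applied to a member with only its first and last coefficients nonzero. The subspaces of $U_s$ divisible by $1$, $\Gamma$ and $\Gamma^2$ have dimensions $a(s)-18\theta$, $a(s-e)-4\theta$ and $a(s-2e)$.

For $n\ge6\theta$, let $w_\theta(e,n,s)$ be the dimension of the subspace of $U_s$ singular at $n-6\theta$ general points of $\Gamma$. The three numbers of Lemma \ref{layers} are then
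$$\xi_0=a(s)-3n,\qquad\xi_1=a(s-e)-n+2\theta,\qquad\xi_2=a(s-2e).$$

\begin{lem}\label{cone}
In both settings, $w_\theta(e,n,s)=\max_j\xi_j$.
\end{lem}

\prf We induct on $e$. By Lemma \ref{layers} we need only prove the upper bound, in the critical case. There $D=\xi_0-3\xi_1+2\xi_2\ge3$. On the other hand,
$$D=a(s)-3a(s-e)+2a(s-2e)-6\theta\le\big(e(5e-2s)+3\big)/2-6\theta.$$
Hence $s<5e/2$, and $e\ge7$ if $\theta=1$. The pairs $(e,s)=(2,4)$ and $(3,7)$ have $D=2$ and $D=0$, so they do not occur. Thus $e\ge3$ and $s\ge5$. If $e=3$, then $\xi_0>\xi_1$ leaves only $s=5$ with $n\le4$, and $s=6$ with $n\le6$.

Specialize $\Gamma$ to $Q\cup\Gamma'$, where $Q$ is given by $z=f(u,v)$ for a general quartic $f$, and $\Gamma'$ is general of degree $2(e-2)$, subject to the bound on the degree in $z$. Put $b=s-1$. The first two graded pieces of $U_s$ along $Q$ have dimensions $2b$ and $2s-6$. If there are fewer than $b$ points, put them all on $Q$. Since $b-1\le2s-6$, Lemma \ref{layers} shows that they impose independent conditions, and we are done.

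Otherwise put $b$ general points on $Q$ and the rest on $\Gamma'$, and set $n'=n-b$. Every form in our system is now divisible by $Q$. Let $w'(r)$ be the dimension of the subspace of $U_r$ singular at the points on $\Gamma'$. By Lemma \ref{layers} with $m=1$,
$$w_\theta(e,n,s)\le\max(w'(s-2)-b,\ w'(s-4)).$$

Consider the first term. If $e=3$, then either $n'=0$, or $n'=1$ and $s=6$. In both cases $w'(s-2)=a(s-2)-3n'$, so the first term is $\xi_0$. If $e\ge4$, induction shows that it is the largest of $\xi_0$, $\xi_1$ and
$$a(s-2e+2)-b=\xi_2+s-4e+3\le\xi_2.$$

Now consider the second term. If $s\le7$, then $U_{s-4}$ is a space of binary forms of dimension $2(s-5)$. So $w'(s-4)=2(s-5-n')_+$, while $\xi_0=3(s-5-n')$, and the bound holds. If $s\ge8$, then $e\ge4$, and by induction
$$w'(s-4)=\max(\xi_0+5-s,\ \xi_1+2e+1-s,\ \xi_2).$$
Since $\xi_1<\min(\xi_0,\xi_2)$, this can exceed $\max_j\xi_j$ only if $s=2e-1$ and $\xi_0=\xi_2=\xi_1+1$. That would give $D=3$. But for $s=2e-1$ we have $D\ge(e-1)(e+3)/2>3$. \prfend

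\begin{lem}\label{degen}
Let $Z$ be general of type $(e,n)$, with $n\ge6\theta$. In both settings, $\kappa_{2Z}(s)\le2w_\theta(e,n,s)$. The inequality is strict if $s\ge2e+2$ is even and $\theta\equiv e\pmod2$.
\end{lem}

\prf Let $q\in R_2$ define a smooth conic $Q_0$, parametrized by $(u:v)$. In the total space of ${\cal O}_{\pr2}(2)$, with fiber coordinate $z$, consider the smooth family of surfaces $S_\tau=\{q=\tau z\}$. For $\tau\ne0$ the projection $S_\tau\to\pr2$ is an isomorphism, while $S_0=S$. Since $\Omega(1)|_{Q_0}={\cal O}_{\pr1}(-1)^2$, a section of the pullback of $\Omega(s)$ to $S_0$ is a pair of forms of degree $2s-3$ in $u,v,z$.

Write the equation of $\Gamma$ as $\sum_{j=0}^cz^jG_j|_{Q_0}$, with $G_j\in R_{e-2j}$ and $G_c\ne0$. If $\theta=0$, let $Y$ be empty. If $\theta=1$, we may take $G_c$ to be a general cubic. Choose six general points on it, and let $Y$ be the corresponding double point scheme. These six points impose independent conditions on cubics. So, after adding multiples of $q$ to the other $G_j$, we may assume that every $G_j$ vanishes at them.

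The equation $\sum z^jG_j=0$ now defines a family of curves $\Gamma_\tau\subset S_\tau$ with $\Gamma_0=\Gamma$. For general $\tau$ it is a plane curve of degree $e$ through the support of $Y$. The $n-6\theta$ general points of $\Gamma$ are smooth points, so \'etale locally in $\tau$ they extend to points $p_i(\tau)\in\Gamma_\tau$.

Filter $K_s(Y)$ by divisibility by $q$, and choose an adapted basis. If a basis element is $q^j\sigma$, with $\sigma\in K_{s-2j}(Y)$ not divisible by $q$, then on $S_\tau$ it equals $\tau^jz^j\sigma$. The limit of $K_s(Y)$ at $\tau=0$ is therefore
$$\Lambda=\bigoplus_jz^jK_{s-2j}(Y)|_{Q_0}.$$
We have $\Lambda\subset U_s\oplus U_s$. For $\theta=1$ this holds because $K_r(Y)=0$ for $r\le6$, by Theorem \ref{known}(b).

Let $V\subset U_s$ be the subspace singular at the points $p_i(0)$. Imposing the double points $p_i(\tau)$ and using semicontinuity, we get
$$\kappa_{2Z}(s)\le\dim\big(\Lambda\cap(V\oplus V)\big)\le2w_\theta(e,n,s).$$

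For strictness we exhibit an element of $V\oplus V$ outside $\Lambda$. By Euler's formula, the gradient $\nabla q$ restricts to a section of $\Omega(2)|_{Q_0}$. The section $\Gamma^2z^{(s-2e-2)/2}\nabla q$ lies in $V\oplus V$. Suppose that it lies in $\Lambda$. Its leading coefficient in $z$ then gives an identity of triples of forms
$$G_c^2\nabla q=\sigma+q\rho,$$
where $\sigma$ has entries in $I(Y)$ and $\sum x_i\sigma_i=0$. The entries of $\rho$ lie in $I(Y)$ too, since $Q_0$ misses $Y$. Contracting with $(x_0,x_1,x_2)$ gives $2G_c^2=\sum x_i\rho_i$.

If $e$ is even, $G_c$ is a nonzero constant, and this is impossible. If $e$ is odd, it says that the square of a general cubic through the six points lies in $R_1I(Y)_5$. This space has dimension at most 9, by Theorem \ref{known}(a). But the squares of these cubics span a space of dimension 10, since the cubics map the plane to a cubic surface in $\pr3$, which lies on no quadric. This contradiction completes the proof. \prfend

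\section{The Main Results}\label{results}

We first settle the Hilbert function of $2Z$ for all $e$ and $n$. We then find the resolution, and finally return to the question of \cite{GMS}.

\begin{prop}\label{hilb}
The assertion $P_\emptyset(e,n,t)$ holds except when $(n,t)=(2,2)$ and $e\ge2$, or $(n,t)=(5,4)$ and $e\ge3$.
\end{prop}

\prf If $n<N(e)$, the points are general in the plane and Theorem \ref{known}(a) applies. So let $n\ge N(e)$. We induct on $e$, and we may assume that we are in the critical case:
\begin{equation}\label{crit}
N(t-e)-N(t-2e)<n<\big(N(t)-N(t-e)\big)/2.
\end{equation}
It follows that $n<N(t)-2N(t-e)+N(t-2e)$. The right side is the Hilbert function of a complete intersection of two curves of degree $e$, so it is at most $e^2$. Thus $N(e)\le n<e^2$, which forces $e\ge4$.

For $t\ge e$ we have $N(t)-N(t-e)=et-e(e-3)/2$. The right inequality of (\ref{crit}) therefore gives $t>(3e+3)/2+2/e$, so $t>8$. The two inequalities together give $t<4e$, so
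$$n-\lceil(t+1)/2\rceil\ge N(e)-2e>N(e-2).$$
Now apply Lemma \ref{line}. The degrees $t-1$ and $t-2$ are too large to be exceptional. \prfend

\begin{thm}\label{main}
Let $Z$ consist of $n\ge{e+1\choose2}$ general points on a general plane curve of degree $e$. Assume that $m=2$, or that $m\ge1$ is arbitrary and $n\ge e^2$. Then for every $s$,
\begin{align*}
h_{mZ}(s)&=\max_{0\le j\le m}\Big(N(s-je)-n{m-j+1\choose2}\Big),\\
\kappa_{mZ}(s)&=\max_{0\le j\le m}\Big(B(s-je)-2n{m-j+1\choose2}\Big).
\end{align*}
The graded Betti numbers of $I(mZ)$ are given in terms of these by {\rm(\ref{betti})}.
\end{thm}

\prf Denote the terms of the two maxima by $\chi_j$ and $\psi_j$.

Suppose first that $n\ge e^2$, and let $j\le m-2$. As in the last proof, $\chi_j-2\chi_{j+1}+\chi_{j+2}\le e^2-n\le0$, so the bounds of Lemma \ref{layers} agree. If $\psi_j-\psi_{j+1}>0$, then $s-je>2e$, since otherwise this difference is at most $3e^2-4n$. In that case
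$$\psi_{j+1}-\psi_{j+2}=\psi_j-\psi_{j+1}+2(n-e^2)>0.$$
So the bounds of Lemma \ref{omegalayers} agree as well.

Now let $m=2$ and $n<e^2$. The formula for $h_{2Z}$ is Proposition \ref{hilb}, whose exceptions have $n<{e+1\choose2}$. For $\kappa_{2Z}$ we induct on $e$. By Lemma \ref{omegalayers} we need only prove the upper bound, and we may assume that
\begin{equation}\label{crit2}
\psi_1<\min(\psi_0,\psi_2).
\end{equation}
The only remaining case with $n\le5$ is $(e,n)=(2,3)$. There (\ref{crit2}) fails, since $\psi_1\ge\psi_0$ for $s\le4$ and $\psi_1\ge\psi_2$ for $s\ge5$. If $6\le n<N(e)$, use Theorem \ref{known}(b). So we may assume $N(e)\le n<e^2$, whence $e\ge4$. There are four cases.

(i) {\it Either $s\le2e-2$, or $s=2e$ and $\psi_0\ge0$.} Specialize $Z$ to a general set of type $(e-1,n)$. Since $B(s-e+1)\le e^2+2e<2n$, induction gives
$$\kappa_{2Z}(s)\le\max(\psi_0,\ B(s-2e+2)).$$
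If $s\le2e-2$, the last term is 0. If $s=2e$ it is 3, but then $\psi_0=4e^2-1-6n$ is congruent to 3 or 5 modulo 6, so $\psi_0\ge3$.

(ii) {\it $s=2e$ and $\psi_0<0$.} Take $\theta=0$. Then $2\xi_0=\psi_0+1\le0$, $2\xi_1\le\psi_1+1\le0$ and $\xi_2=0$. So $\kappa_{2Z}(s)=0$, by Lemmas \ref{cone} and \ref{degen}.

(iii) {\it $s\ge2e-1$ is odd.} Take $\theta=0$. Then $2\xi_0=\psi_0$, $2\xi_2=\psi_2$ and $2\xi_1\le\psi_1+1\le\psi_2$. The same two lemmas give the bound.

(iv) {\it $s\ge2e+2$ is even.} The differences $d_0=\psi_0-\psi_1$ and $d_2=\psi_2-\psi_1$ are positive, and
$$d_0+2d_2=e(5e-2s).$$
Hence $e\ge5$. Take $\theta\equiv e\pmod2$. By Lemmas \ref{cone} and \ref{degen},
$$\kappa_{2Z}(s)\le2\max_j\xi_j-1=\max(\psi_0,\ \psi_1+3\theta,\ \psi_2).$$
This is the required bound if $e$ is even. If $e$ is odd, then $d_0$ and $d_2$ are odd and $d_0+2d_2\ge5$. So one of them is at least 3, and again the bound follows. \prfend

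Now let $H$ be the Hilbert function of any finite set of points in $\pr2$. Call $t$ a {\it drop\/} if $\Delta H(t)<\Delta H(t-1)$, and call a maximal string of consecutive drops a {\it run}. Number the runs $1,\ldots,r$, starting from the highest degree. Let $e_i$ be the total amount by which $\Delta H$ falls along run $i$. Put $c_0=0$, $c_i=e_1+\cdots+e_i$ and
$$n_i=\sum_t\big(\min(\Delta H(t),c_i)-\min(\Delta H(t),c_{i-1})\big).$$
Thus the graph of $\Delta H$ is cut into horizontal strips of heights $e_i$ and areas $n_i$.

\begin{thm}\label{runs}
Assume that $H$ has no three consecutive drops. Then the least value of $h_{2Z}(t)$, as $Z$ ranges over the finite sets with $H_Z=H$, is
$$\max_{(j_1,\ldots,j_r)\in\{0,1,2\}^r}\Big(N\big(t-\sum_ij_ie_i\big)-\sum_in_i{3-j_i\choose2}\Big).$$
It is attained in all degrees by a union of independently chosen general sets $Z_i$ of types $(e_i,n_i)$.
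\end{thm}

\prf We induct on $r$. Let $Z=Z_1\cup\cdots\cup Z_r$ be the general union, let $Z'=Z\setminus Z_1$, and let $d$ be the lowest drop in run 1. Define $H'$ by $\Delta H'(t)=(\Delta H(t+e_1)-e_1)_+$. Its data are the pairs $(e_i,n_i)$ with $i\ge2$, so $H_{Z'}=H'$ by induction.

Repeated use of Theorem \ref{known}(d) divides any set with Hilbert function $H$ into subsets of $n_i$ points on curves of degrees $e_i$. Every such set is therefore a specialization of $Z$. It remains to show that $H_Z=H$ and to compute $h_{2Z}$.

Semicontinuity gives $h_Z\le N-H$. For $t<d$ we have $N(t)-H(t)=h_{Z'}(t-e_1)\le h_Z(t)$. For $t\ge d$ we have $H(t)=\sum n_i$, since run 1 has length at most two, so again $N(t)-H(t)\le h_Z(t)$. Thus $H_Z=H$.

If $r=1$, the formula for $h_{2Z}$ is Theorem \ref{main}. If $r>1$, put $Y=2Z'$. By induction it suffices to prove $P_Y(e_1,n_1,t)$ for all $t$.

Let $\sigma\ge1$ be the highest drop of $H'$. Each point of $Z'$ is separated from the others by a form of degree $\sigma-1$. Multiplying the squares of these forms by linear forms shows that $Y$ imposes independent conditions in degrees $\ge2\sigma-1$, as in \cite{GMS}. Also $\sigma\le d-e_1$, so
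$$n_1\ge e_1d-{e_1\choose2}\ge e_1\sigma+N(e_1-1).$$
We prove by induction on $e$ that $P_Y(e,n,t)$ holds for all $t$ whenever $n\ge e\sigma+N(e-1)$.

Suppose that $t\ge2e+2\sigma-1$. Then $Y$ imposes independent conditions already on the forms of degree $t$ containing $2C$. Adding $Y$ thus lowers both sides of $P_\emptyset(e,n,t)$ by $\deg Y$. That assertion holds by Proposition \ref{hilb}, since $t>2e$.

Suppose instead that $t\le2e+2\sigma-2$. We may assume that we are in the critical case, so $2n<N(t)-N(t-e)$. This gives $t>2\sigma+(3e-1)/2$. Hence $e\ge4$, $t\ge4$ and $t-e-1\ge2\sigma-1$. Moreover,
$$n-\lceil(t+1)/2\rceil\ge n-e-\sigma\ge(e-1)\sigma+N(e-2).$$
Lemma \ref{line} and the inductive hypothesis now give $P_Y(e,n,t)$. \prfend

\begin{example}\rm
Let $Z$ consist of 23 general points on a general quintic. By Theorem \ref{main}, $h_{2Z}$ vanishes below degree 10 and takes the values $1,9,22,36$ in degrees $10,\ldots,13$. Also $\kappa_{2Z}(11)=0$ and $\kappa_{2Z}(12)=\max(5,2,3)=5$. The last value comes from case (iv) of the proof; the filtration along the quintic gives only the upper bound 6. By (\ref{betti}), $I(2Z)$ has one generator of degree 10, six of degree 11, and no others.

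A quintic passes through any 20 points, so $n=21$ is the first case for $e=5$ in which the points are special. The same calculation gives the following resolutions.

\begin{center}
\begin{tabular}{lll}
$n$ & $F_1$ & $F_0$\\ \hline
21 & $R[-12]^8$ & $R[-11]^6\oplus R[-10]^3$\\
22 & $R[-13]\oplus R[-12]^8$ & $R[-11]^9\oplus R[-10]$\\
23 & $R[-13]^4\oplus R[-12]^2$ & $R[-11]^6\oplus R[-10]$\\
24 & $R[-13]^7$ & $R[-12]^4\oplus R[-11]^3\oplus R[-10]$\\
25 & $R[-13]^{10}$ & $R[-12]^{10}\oplus R[-10]$\\ \hline
\end{tabular}
\end{center}
\end{example}

\end{document}
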